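\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\eps{\varepsilon}
\def\calB{{\cal B}}
\def\calC{{\cal C}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Distribution function of free anyons\\ from the kinetic momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distribution function of free anyons is derived from their Hamiltonian, without adjustable parameters, as the gauge-invariant distribution of the kinetic momentum. For all $0<\alpha<1$ and at every order in the fugacity, it is shown to exist in the thermodynamic limit and to give the exact equation of state. It thus reproduces all the virial coefficients, while two-parametric fractional statistics fail at the fourth one. At high energies it decreases as $\eps^{-2-\alpha}$, with an amplitude fixed by the pair density at short distances. The first correction to the Boltzmann distribution is calculated exactly, and it rules out the Haldane--Wu form for any deformation of the Gibbs factor. An explicit approximation matching the second, third, and fourth virial coefficients for all $\alpha\in[0;1]$ is also given.
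\end{abstract}

\section{Introduction}
Identical particles in a plane can acquire an arbitrary phase $e^{i\pi\alpha}$ on exchange \cite{LM,Wilczek}. Even in the absence of forces, such particles, anyons, do not fill one-particle levels independently, so that the usual derivation of the Bose and Fermi distributions is not available. Their second virial coefficient is known exactly \cite{ASWZ}, and the third and fourth ones were computed numerically \cite{MMO,KMMO}.

The distribution function has mostly been sought by fitting these data. Rovenchak \cite{R14} deformed the Gibbs factor in the Haldane--Wu \cite{Haldane,Wu} and Polychronakos \cite{Poly} statistics. He reproduced the second and third virial coefficients, but not the fourth, and proposed to look for the true distribution among modifications of the Haldane--Wu statistics. Other deformations reach the same order \cite{HR,OT}. Vasiuta and Rovenchak \cite{VR} matched the fourth and fifth coefficients as well, though only to second order around the Bose and Fermi points. A recent distribution based on fusion rules treats braiding as subleading and departs from the second virial coefficient of free anyons \cite{NMG}.

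A microscopic definition meets a difficulty stressed by Dub\v{c}ek \textit{et al.}\ \cite{Dubcek}: the canonical momentum distribution depends on the gauge, and the two components of the kinetic momentum have no common eigenbasis. Each single component, however, is an observable with an ordinary probability distribution. In an isotropic gas, these distributions are the projections of one function $n(\eps)$, the gauge-invariant Wigner function (cf.\ \cite{SJV} for a particle in an external field). This function is determined in the present work.

The main results are the sum rules and the high-energy law at all orders in the fugacity, Eqs.~(\ref{sum}) and (\ref{tail}), and the exact second-order term (\ref{n2}). The high-energy law is a counterpart of Tan's relation \cite{Tan}, whose versions for one-dimensional anyons are known \cite{HBB}. The idea of reading it from a nonanalytic short-distance term is taken from \cite{BP}. The treatment of clusters by Brownian paths follows \cite{Ginibre,KMMO}. All series in the fugacity are understood term by term, and their convergence is not claimed.

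\section{Virial and cluster expansions}
The units $\hbar=2m=1$ are used, so that $\eps=p^2$. Let $\beta=1/T$, $\lambda^2=4\pi\beta$, and $\xi=\beta\eps$. The pressure and the density are expanded in the fugacity $z$ as
\begin{equation}
\beta P=\sum_{\ell\ge1}\calB_\ell z^\ell,\qquad \rho=\sum_{\ell\ge1}\ell\calB_\ell z^\ell .
\end{equation}
Eliminating $z$ gives $\beta P=\rho\,[1+b_2\rho\lambda^2+b_3(\rho\lambda^2)^2+\ldots]$, where
\begin{equation}\label{vir}
b_2\lambda^2=-\frac{\calB_2}{\calB_1^2},\quad
b_3\lambda^4=4\frac{\calB_2^2}{\calB_1^4}-2\frac{\calB_3}{\calB_1^3},\quad
b_4\lambda^6=18\frac{\calB_2\calB_3}{\calB_1^5}-20\frac{\calB_2^3}{\calB_1^6}-3\frac{\calB_4}{\calB_1^4}.
\end{equation}
For anyons, $\calB_1=\lambda^{-2}$ and \cite{ASWZ,MMO,KMMO}
\begin{align}
b_2&=-\tfrac14(1-4\alpha+2\alpha^2),\qquad
b_3\simeq\frac1{36}+\frac{\sin^2\pi\alpha}{12\pi^2}+c_3\sin^4\pi\alpha,\nonumber\\
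b_4&\simeq\frac{\sin^2\pi\alpha}{16\pi^2}\Big(\frac{\ln(2+\sqrt3)}{\sqrt3}+\cos\pi\alpha\Big)+(c_4+d_4\cos\pi\alpha)\sin^4\pi\alpha,\label{known}
\end{align}
with $c_3=-1.652(12)\cdot10^{-5}$, $c_4=-0.0053(3)$, and $d_4=-0.0048(9)$.

A distribution function $n=\sum_\ell z^\ell n_\ell(\xi)$ gives the right density, and the right energy density $E/A=P$, if
\begin{equation}\label{sum}
\int_0^\infty n_\ell\,d\xi=\ell\lambda^2\calB_\ell,\qquad
\int_0^\infty \xi\,n_\ell\,d\xi=\lambda^2\calB_\ell\qquad(\ell=1,2,\ldots).
\end{equation}
Either set of conditions fixes all the virial coefficients. The models of \cite{R14} have the form $n=\Phi(z/X(\eps))$, where $X$ is a deformed Gibbs factor. In the Haldane--Wu case,
\begin{equation}\label{HW}
\Phi_g(y)=\sum_{\ell\ge1}y^\ell\prod_{k=1}^{\ell-1}\Big(1-\frac{\ell g}{k}\Big).
\end{equation}
For $X=e^\xi$ this gives $b_2=(2g-1)/4$, $b_3=1/36$, and $b_4=0$.

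\section{Distribution function of anyons}
Let $0<\alpha<1$ and let $\theta_{jk}$ be the polar angle of $x_j-x_k$. Free anyons are described by symmetric wave functions and the Hamiltonian
\begin{equation}
H=\sum_{j=1}^N\Pi_j^2,\qquad \Pi_j=-i\nabla_j+\alpha\sum_{k\ne j}\nabla_j\theta_{jk},
\end{equation}
with the usual regular (Friedrichs) condition at collisions. The unitary operator $U_j(s)=e^{is\cdot\Pi_j}$ shifts $x_j$ by the vector $s$ and multiplies the wave function by $\exp(i\alpha\sum_k\Delta\theta_{jk})$, where the angles are swept along the straight segment.

For the grand-canonical state in a square of area $A$ with hard walls, consider $A^{-1}\langle\sum_jU_j(s)\rangle$. Along any line through $s=0$, this is the Fourier transform of the distribution of the corresponding component of the kinetic momentum. Let $G_\ell(s)$ be the limit, as $A\to\infty$, of its coefficient at $z^\ell$. The distribution function is defined by
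\begin{equation}\label{def}
n_\ell(\beta p^2)=\int e^{-ip\cdot s}\,G_\ell(s)\,d^2s .
\end{equation}
At $\alpha=0$ and $\alpha=1$ this definition gives the Bose and Fermi distributions, and $n_1=e^{-\xi}$ for all $\alpha$.

The existence of the limit is shown as follows. Let $W_\beta(x,y)$ be the kernel of $e^{-\beta H}$ summed over the permutations of $y$. For a set $B$ of particles, put $w_B=(U_1(s)W_\beta)(x_B,x_B)$ if $1\in B$, and $w_B=W_\beta(x_B,x_B)$ otherwise. Division by the grand partition function leads to the Ursell functions
\begin{equation}\label{ursell}
u_\ell(x;s)=\sum_{\cal P}(-1)^{|{\cal P}|-1}(|{\cal P}|-1)!\prod_{B\in\cal P}w_B,
\end{equation}
where $\cal P$ runs over the partitions of $\{1,\ldots,\ell\}$. By the Feynman--Kac--It\^o formula \cite{Simon}, $w_B$ is an integral over free Brownian paths of the phase $\exp(i\alpha\sum_{j<k}\Delta\theta_{jk})$, with the segment from $x_1$ to $x_1+s$ included if $1\in B$. The formula applies because planar Brownian paths almost surely do not collide. In particular, the heat kernel is bounded in modulus by the free one.

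Let $D$ be the diameter of the set $\{x_1+s,x_1,\ldots,x_\ell\}$. Some empty straight strip of width $D/\ell$ splits these points into two groups. Discarding the paths which touch its midline changes each $w_B$ by $O(e^{-cD^2})$; here and below $c$ denotes a positive constant. If the strip separates $x_1$ from $x_1+s$, nothing is left of the factor with $1\in B$. Otherwise, the vectors joining the two groups stay in a half-plane, so the sum of their angles is single-valued and returns to its initial value. Every $w_B$ then factorizes between the groups, and the sum (\ref{ursell}) vanishes. Hence
\begin{equation}\label{decay}
u_\ell=O(e^{-cD^2}),
\end{equation}
uniformly in $A$ and locally uniformly in $\beta$. Dominated convergence gives
\begin{equation}\label{G}
G_\ell(s)=\frac1{(\ell-1)!}\int u_\ell(0,x_2,\ldots,x_\ell;s)\,dx_2\ldots dx_\ell=O(e^{-cs^2}),
\end{equation}
where the kernels now refer to the whole plane. Thus $n_\ell$ is a smooth function, and $G_\ell(0)=\ell\calB_\ell$. By rotation and scale invariance, $\beta G_\ell$ depends only on $|s|/\sqrt\beta$.

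The pair density $\sum_{\ell\ge2}z^\ell\rho^{(2)}_\ell(r)$ is treated in the same way:
\begin{equation}\label{pair}
\rho^{(2)}_\ell(r)=\frac1{(\ell-2)!}\int u'_\ell(r,0,x_3,\ldots,x_\ell)\,dx_3\ldots dx_\ell .
\end{equation}
Here $u'_\ell$ is the part of (\ref{ursell}), at $s=0$, with particles 1 and 2 in the same block. It is the Ursell function in which this pair counts as one object, and it obeys (\ref{decay}) for $|r|\le1$.

\section{Expansion at short distances}
In this Section it is proved that there are numbers $\calC_\ell$, the coefficients of the contact, such that for every $\nu<3+\alpha$
\begin{align}
\rho^{(2)}_\ell(r)&=\calC_\ell\,r^{2\alpha}+O(r^{\nu-2}),\label{contact}\\
G_\ell(s)&=\ell\calB_\ell-\frac{\calB_\ell}{4\beta}s^2+\kappa_\alpha\calC_\ell\,s^{2+2\alpha}+O(s^\nu),\qquad
\kappa_\alpha=\frac{\Gamma^2(1+\alpha)\sin\pi\alpha}{\Gamma(3+2\alpha)}.\label{short}
\end{align}
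The letters $r$ and $s$ also denote the lengths of the vectors. It is enough to take $\nu>2+2\alpha$, and $\beta=1$ except in derivatives with respect to $\beta$. Implied constants depend on $\ell$, $\alpha$, $\nu$, and the order of differentiation, but not on the cell $Q$ introduced next.

\medskip
\textit{Division into cells.} Take a smooth, compactly supported $\chi\ge0$ whose translates by $\mathbb Z^2$ sum to unity. For $Q=(Q_1,\ldots,Q_\ell)$ with $Q_j\in\mathbb Z^2$, let $f_Q(s)=\int u_\ell\prod_j\chi(x_j-Q_j)\,dx$. Then
\begin{equation}\label{cells}
(\ell-1)!\,G_\ell={\sum_Q}'f_Q,\qquad f_Q(s)=O\big(e^{-c(|Q|^2+s^2)}\big).
\end{equation}
The prime means that the cells are taken modulo common translations, say with $Q_1=0$.

Each $f_Q$ is a finite sum of products of the local traces $T_B=\int\chi_Bw_B\,dx_B$, where $\chi_B=\prod_{j\in B}\chi(x_j-Q_j)$. Consider the block containing particle 1, with $N=|B|$. Let $\tilde\chi_B$ be a similar cutoff, equal to unity within unit distance of the support of $\chi_B$. The semigroup property gives, for $s\le1$,
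\begin{equation}\label{T}
T_B(s)=\frac1{N!}\int dy\,\langle\chi_B\Psi_y,U_1(s)\tilde\chi_B\Psi_y\rangle,\qquad \Psi_y=W_{1/2}(\,\cdot\,,y).
\end{equation}
Let $M=M(y)$ be the supremum of $|W_\tau(x,y)|$ for $\frac14\le\tau\le\frac12$ and $x$ having each coordinate within unit distance of the support of $\tilde\chi_B$. The Gaussian bound gives $\int M^2dy=O(1)$.

\medskip
\textit{Local form of the heat kernel.} Define
\[
d=\min\{1,\ \min_{k\ne1}|x_1-x_k|\},\qquad R_k=\min\{1,\ \min_{l\ne1,k}|x_l-x_k|\}.
\]
Let $\psi$ be $\chi_B\Psi_y$, $\tilde\chi_B\Psi_y$, or $\Psi_y$ itself on the support of $\tilde\chi_B$. For a unit vector $e$ and $j=0,1,2$,
\begin{equation}\label{L1}
(e\cdot\Pi_1)^j\psi=O(Md^{-j}).
\end{equation}
Moreover, if $r=|x_1-x_k|<2c_0R_k$, where $c_0$ is a small constant, then
\begin{equation}\label{L2}
\begin{gathered}
\psi=e^{-i\alpha\sum_{l\ne1,k}\theta_{1l}}\,(a_kr^\alpha+\psi_k),\\
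a_k=O(MR_k^{-\alpha}),\qquad (e\cdot\Pi)^j\psi_k=O(MR_k^{-1}r^{1-j}).
\end{gathered}
\end{equation}
Here $a_k$ does not depend on $x_1$, and $\Pi=-i\nabla_1+\alpha\nabla_1\theta_{1k}$.

Multiplication by a smooth cutoff preserves both statements, so it suffices to treat $\Psi_y$. For (\ref{L1}), take the cluster $S=\{1\}$, the scale $R=d$, and the base point $x^0=x$. For (\ref{L2}), take $S=\{1,k\}$, $R=R_k$, and let $x^0$ be $x$ with $x_1$ replaced by $x_k$. Rescale lengths by $R$ and times by $R^2$, and count the time $t$ backwards from $\tau=\frac12$.

Let $\zeta(x',t)$ be a smooth cutoff, symmetric in the particles of $S$. It equals unity if $t\le\frac1{16}$ and all $|x'_j-x_j^0|\le\frac18$, and it is supported where $t\le\frac18$ and all $|x'_j-x^0_j|\le\frac14$. On this support the angles between $S$ and its complement $S'$ are single-valued. A gauge transformation therefore turns $H$ into $H_S+H_{S'}$ and $W_\tau(\cdot,y)$ into a function $v$. The product $\zeta v$ solves the heat equation with a source $J$, which is linear in $v$ and its covariant gradient. The standard local energy inequality gives $\|J\|_{L^2}=O(M)$, hence also $\|J\|_{L^1}=O(M)$. By Duhamel's formula,
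\begin{equation}\label{Duh}
v(x)=\int K_S(x_S,x'_S;t)\,K_{S'}(x_{S'},x'_{S'};t)\,J(x',t)\,dx'dt,
\end{equation}
where $K_S$ and $K_{S'}$ are the heat kernels of the two clusters. On the support of $J$, either $t\ge\frac1{16}$ or some $|x'_j-x_j^0|\ge\frac18$.

If $S=\{1\}$, the kernel $K_S$ is Gaussian. The product of the kernels and its derivatives in $x_1$ are then $O(t^{-C}e^{-c/t})=O(1)$, which proves (\ref{L1}).

If $S=\{1,k\}$, the source is symmetric in this pair, so only even relative angular momenta contribute. In the relative polar coordinates $(r,\theta)$ and $(r',\theta')$, the kernel $K_S$ may be replaced by the center-of-mass Gaussian times
\begin{equation}\label{AB}
\frac{1}{8\pi t}\,e^{-(r^2+r'^2)/8t}\sum_{m\ \rm even}e^{im(\theta-\theta')}I_{|m+\alpha|}\Big(\frac{rr'}{4t}\Big).
\end{equation}
By the power series of the Bessel functions, the sum equals $(rr'/8t)^\alpha/\Gamma(1+\alpha)$ plus a remainder whose $j$th covariant derivatives are $O(r^{2-\alpha-j}t^{-C}e^{Cr/t})$. The other factors of $K_SK_{S'}$ are smooth in $x_1$ and, with their derivatives, are $O(t^{-C}e^{-c/t})$. For small $c_0$, this decay absorbs $e^{Cr/t}$. Setting $x_1=x_k$ in the smooth factors of the leading term defines $a_k$ and leaves an error of order $r^{1+\alpha}$. Both exponents $1+\alpha$ and $2-\alpha$ exceed unity, and (\ref{L2}) follows on restoring the scale.

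\medskip
\textit{Fourth difference.} Fix the direction $e$ of $s$, take $s\le\frac12$, and put $\delta_s=U_1(s)+U_1(-s)-2$. The regions $\Omega_k=\{|x_1-x_k|<c_0R_k\}$ are disjoint. For $\psi=\chi_B\Psi_y$ or $\tilde\chi_B\Psi_y$, let $\cal E$ be the difference between $\delta_s\psi$ and the function which equals $a_k\delta_sr^\alpha$ in each $\Omega_k$, in the gauge of (\ref{L2}), and vanishes elsewhere. Then
\begin{equation}\label{E}
\|{\cal E}\|^2=O(M^2s^4\ln^2s).
\end{equation}
To see this, note that within the cell the configurations $x_2,\ldots,x_N$ with $R_k\le R$ have the volume $O(R^2)$. There are three regions.

(i) In $\Omega_k$ with $c_0R_k\ge s$, one has ${\cal E}=\delta_s\psi_k=O(MR_k^{-1}\min\{s,s^2/r\})$. The integration of its square over $x_1$ gives $O(M^2s^4R_k^{-2}|\ln s|)$, and the remaining integrations give one more logarithm.

(ii) In $\Omega_k$ with $c_0R_k<s$, one has ${\cal E}=O(M(s/R_k)^\alpha)$ on an area $O(R_k^2)$. The contribution is $O(M^2s^4)$.

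(iii) Outside all $\Omega_k$, either $d\ge c_0$ or two particles lie within $O(d)$ of $x_1$. The part of this region with $d\le R$ thus has the volume $O(R^4)$. By (\ref{L1}), ${\cal E}=O(M\min\{1,s^2/d^2\})$, and the contribution is $O(M^2s^4|\ln s|)$.

The integral of $|\delta_sr^\alpha|^2$ over the whole plane is found in the gauge where $e\cdot\Pi=-i\partial_X$. There $r^\alpha$ becomes $(X+iY)^\alpha$. Its Fourier transform in $X$ has the modulus $2\pi|p|^{-1-\alpha}e^{-pY}/|\Gamma(-\alpha)|$ for $pY>0$ and vanishes for $pY<0$. By Plancherel's theorem,
\begin{equation}\label{Pl}
\int|\delta_sr^\alpha|^2d^2r=\frac{\pi}{\Gamma^2(-\alpha)}\int_{-\infty}^\infty\frac{(2-2\cos ps)^2}{|p|^{3+2\alpha}}\,dp
=8(4^\alpha-1)\,\kappa_\alpha s^{2+2\alpha}.
\end{equation}
The part with $r>c_0R_k$ is $O(\min\{s^{2+2\alpha},s^4R_k^{2\alpha-2}\})$. After multiplication by $|a_k|^2$ and integration, it contributes $O(M^2s^4|\ln s|)$.

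Let $\bar T$ be the even part of $T_B$. Replacing $U_1(s)$ by $\delta_s^2$ in (\ref{T}) and using (\ref{E}) and (\ref{Pl}), one obtains
\begin{equation}\label{diff}
2\bar T(2s)-8\bar T(s)+6\bar T(0)=8(4^\alpha-1)\kappa_\alpha\sum_{k\in B,\,k\ne1}\gamma_{B,k}\,s^{2+2\alpha}+O(s^{3+\alpha}|\ln s|),
\end{equation}
where, with $a_k$ now the amplitude of $\Psi_y$,
\[
\gamma_{B,k}=\frac1{N!}\int dy\int\chi_B\big|_{x_1=x_k}|a_k|^2\,dx_2\ldots dx_N .
\]
This integral is $O(1)$, since $R_k^{-2\alpha}$ is integrable.

Both functions in (\ref{T}) belong to the form domain of $H$, with norms $O(M)$. Therefore $q(s)=[\bar T(s)-\bar T(0)]/s^2$ has the limit
\begin{equation}\label{q0}
q(0)=-\frac1{2N!}\int dy\,\langle e\cdot\Pi_1\chi_B\Psi_y,\,e\cdot\Pi_1\tilde\chi_B\Psi_y\rangle=O(1).
\end{equation}
The left-hand side of (\ref{diff}) equals $8s^2[q(2s)-q(s)]$. Summation over the arguments $s/2,s/4,\ldots$ gives
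\begin{equation}\label{Texp}
\bar T(s)=\bar T(0)+q(0)s^2+\kappa_\alpha\sum_k\gamma_{B,k}\,s^{2+2\alpha}+O(s^\nu).
\end{equation}

The same amplitudes determine the pair density. By (\ref{L2}), $|\Psi_y|^2=|a_k|^2r^{2\alpha}+O(M^2(r/R_k)^{1+\alpha})$ for $r<c_0R_k$. The region $R_k\le r/c_0$ contributes $O(M^2r^2)$ to the integrals of both $|\Psi_y|^2$ and $|a_k|^2r^{2\alpha}$. Consequently,
\begin{equation}\label{Pexp}
\int\chi_B\big|_{x_1=x_k}W_1(x,x)\big|_{x_1=x_k+r}\,dx_2\ldots dx_N=\gamma_{B,k}\,r^{2\alpha}+O(r^{1+\alpha}).
\end{equation}

\medskip
\textit{Summation over the cells.} These expansions are uniform in $Q$, but their terms have not yet been shown to be summable. The following elementary fact supplies this. Let $f(s)=\sum_if_is^{e_i}+O(s^{\nu_1})$ on $(0;1]$, with finitely many fixed exponents $0\le e_i<\nu<\nu_1$, and let $f=O(\eta)$ with $\eta\le1$. Put $s_0=\eta^{1/\nu_1}$. The finite sum is $O(\eta)$ on $(0;s_0]$, so $f_i=O(\eta s_0^{-e_i})$. The remainder is then $O(\eta(s/s_0)^\nu)$, both for $s\le s_0$ and for $s\ge s_0$. Thus the coefficients and the constant in the $O(s^\nu)$ remainder are all $O(\eta^{1-\nu/\nu_1})$.

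Apply this with $\eta=e^{-c|Q|^2}$ to the even part of $f_Q$ and to the cell contributions to (\ref{pair}). Their expansions, built from (\ref{Texp}) and (\ref{Pexp}), can then be summed term by term. The latter sum gives (\ref{contact}). In the former, each of the $\ell-1$ partners $k$ contributes $\kappa_\alpha(\ell-2)!\,\calC_\ell$, which gives the nonanalytic term of (\ref{short}).

It remains to identify the coefficient $G_{\ell,2}$ of $s^2$. Sum $-2q(0)$ over two orthogonal directions $e$ and over the choice of the shifted particle in $B$. By (\ref{q0}), the result is $\Tr(\chi_BHW_1)=-\partial_\beta T_B(0)$. By the product rule, the same operation applied to $f_Q$ gives $-\partial_\beta f_Q(0)$. After the summation over $Q$, all $\ell$ particles contribute equally, so that
\[
-4\,\ell!\,G_{\ell,2}=-\partial_\beta(\ell!\,\calB_\ell)=\ell!\,\calB_\ell/\beta .
\]
Here $\calB_\ell\propto1/\beta$ was used, and the termwise differentiation is justified in the next paragraph. This completes the proof of (\ref{short}).

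\medskip
\textit{Derivatives.} For $\frac12\le\beta\le2$, write
\[
H^je^{-\beta H}=e^{-H/8}\big(H^je^{-(\beta-1/4)H}\big)e^{-H/8}.
\]
The middle factor is a bounded operator. The Hilbert--Schmidt norms of $\chi_B^{1/2}U_1(s)e^{-H/8}$ and $e^{-H/8}\chi_B^{1/2}$ are $O(1)$ by the Gaussian bound. Hence $\partial_\beta^jf_Q=O(1)$ for every $j$, uniformly in $s$. The Landau--Kolmogorov inequality on an interval reads
\begin{equation}\label{LK}
\|f^{(j)}\|_\infty\le C\big(\|f\|_\infty+\|f\|_\infty^{1-j/k}\|f^{(k)}\|_\infty^{j/k}\big),\qquad j<k.
\end{equation}
Together with (\ref{cells}), it gives $\partial_\beta^jf_Q=O(e^{-c(|Q|^2+s^2)})$ with a smaller $c$. Since $\beta G_\ell$ depends only on $s/\sqrt\beta$, it follows that
\begin{equation}\label{der}
(s\partial_s)^jG_\ell=O(e^{-cs^2})\qquad\text{for all }j.
\end{equation}

\section{Results}
\textit{All orders in the fugacity.} Subtract from $G_\ell$ the three explicit terms of (\ref{short}), multiplied by a smooth radial cutoff equal to unity near $s=0$, and call the difference $\cal R$. It is $O(s^\nu)$, and by (\ref{der}) all $(s\partial_s)^j{\cal R}$ are bounded. Apply (\ref{LK}) in the variable $\ln s$, on unit intervals and with large $k$. This gives $\nabla^j{\cal R}=O(s^{\nu-j})$ for every $j$ and every $\nu<3+\alpha$. All derivatives of $\cal R$ also decay rapidly at large $s$.

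Split the Fourier integral of $\cal R$ smoothly at $s\sim1/p$ and integrate the outer part repeatedly by parts. Both parts are $O(p^{-2-\nu})$. The cut-off polynomial has a rapidly decreasing transform. The cut-off power $s^\mu$, with $\mu=2+2\alpha$, gives $2^{\mu+2}\pi\,\Gamma(1+\frac\mu2)\,p^{-\mu-2}/\Gamma(-\frac\mu2)$ up to rapidly decreasing terms. Therefore, for all $\ell\ge2$, $0<\alpha<1$, and $\nu<3+\alpha$,
\begin{equation}\label{tail}
\boxed{\;n_\ell=\frac{4^{2+\alpha}\,\Gamma^2(1+\alpha)\,\Gamma^2(2+\alpha)\sin^2\pi\alpha}{\Gamma(3+2\alpha)}\;\frac{\calC_\ell}{p^{4+2\alpha}}+O(p^{-2-\nu})\;}
\end{equation}
as $p\to\infty$. The exponent and the prefactor are the same at all orders. The state of the gas enters only through the contact $\sum_\ell z^\ell\calC_\ell$ defined by (\ref{contact}).

In particular, $(1+\xi)n_\ell$ is absolutely integrable. Fourier inversion then gives $\int n_\ell\,d\xi=\lambda^2G_\ell(0)$ and $\int\xi n_\ell\,d\xi=-\beta\lambda^2\nabla^2G_\ell(0)$. By (\ref{short}), these are the conditions (\ref{sum}). Thus \textit{the function (\ref{def}) reproduces all cluster integrals, and hence all virial coefficients, of free anyons.}

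\medskip
\textit{Exact second-order term.} Separate the center of mass of two particles, and put $t=2\beta$ and $\sigma=s/\sqrt{8\beta}$. Then $G_2=2\lambda^{-2}e^{-\sigma^2}F$, where by (\ref{AB})
\begin{equation}\label{F}
F=\int\frac{d^2r}{4\pi t}\,e^{-(r_1^2+r_2^2)/4t}\Big[2\sum_{m\ \rm even}\cos\big((m+\alpha)\varphi\big)I_{|m+\alpha|}(Z)-e^{Z\cos\varphi}\Big].
\end{equation}
Here $r_1=|r+s|$, $r_2=|r|$, $Z=r_1r_2/2t$, and $\varphi\in(-\pi;\pi)$ is the angle between $r$ and $r+s$. The sine terms cancel by reflection in the axis of $s$.

Insert Schl\"afli's integral
\[
I_\mu(Z)=\frac1{2\pi}\int_{-\pi}^\pi e^{Z\cos\vartheta-i\mu\vartheta}d\vartheta-\frac{\sin\pi\mu}\pi\int_0^\infty e^{-Z\cosh u-\mu u}du .
\]
The first part is summed by Poisson's formula and the second as a geometric series. For $\varphi\neq0$, the square bracket in (\ref{F}) becomes
\begin{equation}\label{br}
\cos\pi\alpha\;e^{-Z\cos\varphi}-\frac{\sin\pi\alpha}\pi\int_{-\infty}^\infty e^{-Z\cosh u}\,h(u+i\varphi)\,du,\qquad
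h(u)=\frac{\sinh(1-\alpha)u}{\sinh u}.
\end{equation}
The first term contributes $\frac14\cos\pi\alpha$ to $F$.

For the second term, take the Laplace transform in $t$ with the parameter $k^2$. It turns $(4\pi t)^{-1}e^{-L^2/4t}$ into $K_0(kL)/2\pi$, where $L^2=r_1^2+r_2^2+2r_1r_2\cosh u$. Since
\[
K_0(kL)=\frac12\int_{-\infty}^\infty e^{-kr_1\cosh\theta_1-kr_2\cosh(\theta_1-u)}\,d\theta_1,
\]
the transformed integrand is
\[
-\frac{\sin\pi\alpha}{4\pi^2}\iint d\theta_1d\theta_2\;h(\theta_1-\theta_2+i\varphi)\,e^{-kr_1\cosh\theta_1-kr_2\cosh\theta_2}.
\]
Rapidity integrals of this kind are familiar from the theory of twist fields, cf.\ \cite{DS}.

Let $s$ point along the $X$ axis and let $r=(X,Y)$ with $Y>0$; the lower half-plane gives an equal contribution. The vectors $r+s$ and $r$ make angles $\varphi_1,\varphi_2\in(-\frac\pi2;\frac\pi2)$ with the $Y$ axis. The integral is even in $\varphi$, so one may take $\varphi=\varphi_1-\varphi_2$. As $h$ is regular for $|{\rm Im}\,u|<\pi$, the shifts $\theta_j\to\theta_j-i\varphi_j$ are allowed. They bring the function under the double integral to the form
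\[
h(\theta_1-\theta_2)\,e^{-kY(\cosh\theta_1+\cosh\theta_2)}\,e^{ik[(X+s)\sinh\theta_1+X\sinh\theta_2]}.
\]
The integration over $X$ gives $2\pi\delta(\theta_1+\theta_2)/(k\cosh\theta_1)$, and that over $Y$ gives $1/(2k\cosh\theta_1)$. Hence
\begin{equation}\label{Lap}
\int_0^\infty e^{-k^2t}F\,dt=\frac{\cos\pi\alpha}{4k^2}-\frac{\sin\pi\alpha}{4\pi k^2}\int_{-\infty}^\infty\frac{\sinh(2-2\alpha)\theta}{\sinh\theta\,\cosh^3\theta}\,e^{iks\sinh\theta}d\theta .
\end{equation}

Move the contour to ${\rm Im}\,\theta=\pi/4$. On this line $\omega=-i\sinh\theta$ has ${\rm Re}\,\omega>0$ and ${\rm Re}\,\omega^2=\frac12$. Then $k^{-2}e^{-ks\omega}$ is the Laplace transform of
\[
\erfc(\omega\sigma)=\frac2\pi\int_0^{\pi/2}e^{-\omega^2\sigma^2/\sin^2\phi}\,d\phi .
\]
Finally, the Fourier transform (\ref{def}) takes $2\lambda^{-2}e^{-\sigma^2/b}$ into $4be^{-2b\xi}$. The result is the absolutely convergent integral
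\begin{equation}\label{n2}
\boxed{\;n_2(\xi)=\cos\pi\alpha\,e^{-2\xi}-\frac{2\sin\pi\alpha}{\pi^2}\int\limits_{\mathbb R+i\pi/4}\!\!d\theta\,\frac{\sinh(2-2\alpha)\theta}{\sinh\theta\,\cosh^3\theta}\int\limits_0^{\pi/2}d\phi\;b\,e^{-2b\xi}\;}
\end{equation}
with $b=\sin^2\phi/(\sin^2\phi-\sinh^2\theta)$.

It tends to $e^{-2\xi}$ and $-e^{-2\xi}$ in the Bose and Fermi limits. Its integral over $\xi$ follows from
\[
\int_{-\infty}^\infty\frac{\sinh(2-2\alpha)\theta}{\sinh\theta\,\cosh^3\theta}\,d\theta=\frac{\pi(\cos\pi\alpha-1+4\alpha-2\alpha^2)}{\sin\pi\alpha}
\]
and equals $\frac12(1-4\alpha+2\alpha^2)=-2b_2$, in agreement with (\ref{known}).

From (\ref{AB}) one finds $\calC_2=2\lambda^{-4}(8\beta)^{-\alpha}/\Gamma(1+\alpha)$, so that (\ref{tail}) gives
\begin{equation}\label{tail2}
n_2(\xi)\sim\frac{2^{1-\alpha}\,\Gamma(1+\alpha)\,\Gamma^2(2+\alpha)\sin^2\pi\alpha}{\pi^2\,\Gamma(3+2\alpha)}\;\xi^{-2-\alpha}.
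\end{equation}
The coefficient is positive for all $0<\alpha<1$. The moments $\int\xi^jn_2\,d\xi$ are therefore finite only for $j<1+\alpha$.

For semions, $\alpha=\frac12$, the right-hand side of (\ref{Lap}) is $-(1+ks)e^{-ks}/8k^2$. Then $F=-\frac18(\erfc\sigma+2\sigma e^{-\sigma^2}/\sqrt\pi)$, and
\begin{equation}
n_2(\xi)=-\frac1{2\pi}\int_0^{1/2}\frac{\sqrt b\;e^{-2b\xi}\,db}{(1-b)\sqrt{1-2b}}-\frac1{4\sqrt2}\,{}_1F_1\big(\tfrac32;1;-\xi\big).
\end{equation}
At large $\xi$, the terms of order $\xi^{-3/2}$ cancel and $3\xi^{-5/2}/(32\sqrt{2\pi})$ remains. This agrees with (\ref{tail2}) and is an independent check of the constant in (\ref{tail}).

\medskip
\textit{Comparison with fractional statistics.} Suppose that $n=\Phi(z/X(\eps))$, where $X$ is arbitrary and $\Phi$ is any power series starting with a linear term. The first order in $z$ forces $X\propto e^\xi$. Then $n_2\propto e^{-2\xi}$, contrary to (\ref{tail2}). Replacing $z$ by a power series in $z$ does not help, since it only adds a multiple of $e^{-\xi}$ to $n_2$. Thus \textit{for no $0<\alpha<1$ is the distribution (\ref{def}) of the Haldane--Wu or Polychronakos form, whatever the deformation of the Gibbs factor.}

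One could still regard $\Phi_g(z/X)$ as an effective occupation number, required only to fit the virial coefficients. Further parameters in $X$ cannot repair the fourth coefficient in that case either. At $\alpha=1-1/\sqrt2$ one has $b_2=0$, and since $\int X^{-2}d\eps>0$, this forces $g=\frac12$. All even terms of (\ref{HW}) then vanish, and (\ref{vir}) gives $b_4=0$ for every $X$. The anyonic value from (\ref{known}) is $b_4=0.0022\pm0.0003$. Unlike the preceding statements, this last conclusion relies on the Monte Carlo data of \cite{KMMO}.

\medskip
\textit{Explicit approximation.} The fourth coefficient can be matched once this class is left. Take $g=2\alpha-\alpha^2$, for which the undeformed Haldane--Wu gas has the anyonic $b_2$ \cite{KMMO}. Let $\Delta_\ell$ be the difference between the values of $\lambda^2\calB_\ell$ for anyons and for this gas. For any $L\ge3$, put
\begin{equation}\label{approx}
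n^{(L)}=\Phi_g(ze^{-\xi})+z^2\big[n_2(\xi)-(1-2g)e^{-2\xi}\big]+\sum_{\ell=3}^L\ell^2\Delta_\ell\,z^\ell e^{-\ell\xi}.
\end{equation}
This function coincides with (\ref{def}) through the order $z^2$. Direct integration shows that it satisfies both conditions (\ref{sum}) for $\ell\le L$. It is positive for small $z$, because it equals $ze^{-\xi}[1+O(z)]+z^2n_2$, and $n_2$ is bounded and is positive at large $\xi$. At $\alpha=0$ and $\alpha=1$ it reduces to the Bose and Fermi distributions. From (\ref{vir}),
\begin{equation}
\Delta_3=-\frac12\Big(b_3-\frac1{36}\Big),\qquad
\Delta_4=3b_2\Big(b_3-\frac1{36}\Big)-\frac{b_4}3 .
\end{equation}
With (\ref{known}) used as input, as in \cite{R14}, the function $n^{(4)}$ reproduces $b_2$, $b_3$, and $b_4$ for all $\alpha\in[0;1]$.

\section{Conclusions}
The distribution of the kinetic momentum provides free anyons with a distribution function that contains no fitted parameters. At every order in the fugacity, it exists in the thermodynamic limit, gives the exact density and pressure, and obeys the high-energy law (\ref{tail}). Its first quantum correction is given by (\ref{n2}). The power-law tail arises from close pairs of particles and first appears at the order $z^2$, which no deformation of the Gibbs factor can imitate.

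The terms $n_\ell$ with $\ell\ge3$ are obtained as convergent path integrals, not in closed form, so no new values of the virial coefficients follow from them here. Their evaluation and the behavior of the distribution in the degenerate gas are left for further work.

\end{document}
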